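\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\WR}{\operatorname{WReach}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{.97\textwidth}{%
\textsc{#1} parametrised by $k$\\ \emph{Input:} #2\\ \emph{Problem:} #3}}\par\medskip}

\title{A kernelization dichotomy for domination problems\\ in sparse and structurally sparse classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the problem of choosing at most $k$ vertices so that the number chosen in each ball of radius $r$ lies in a fixed set $S$ of positive integers. Einarson and Reidl gave linear bikernels on classes of bounded expansion when $S$ is an interval. We show that intervals admit kernels with $O(k^{1+\eps})$ vertices on every monadically dependent, semi-ladder-free class. This covers all nowhere dense classes and their powers. If the class has structurally bounded expansion, as map graphs do, then $O(k)$ vertices suffice. The same bounds hold for scattered sets, total domination and Roman domination. Even for \textsc{Dominating Set}, only a polynomial kernel was known in this generality.

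Conversely, if $S$ is not an interval, then for every $r$ the problem has no polynomial kernel on some class of bounded expansion, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. This answers a question of Einarson and Reidl.
\end{abstract}

\noindent
\textsc{$r$-Dominating Set} has a linear bikernel on every class of bounded expansion~\cite{Drange} and an almost linear one on every nowhere dense class~\cite{Eickmeyer}. Almost linear bounds on nowhere dense classes are also known for distance-$r$ independent sets~\cite{PS} and for covering and packing small connected subgraphs~\cite{AKK}. Einarson and Reidl~\cite{ER} took a different direction. They kept the assumption of bounded expansion and allowed both lower and upper bounds on the number of solution vertices in each ball. They left the nowhere dense case as future work, and asked whether a polynomial kernel survives when the permitted numbers are all except $0$ and $2$. We settle both points, and show that the kernels do not require the input graph to be sparse.

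\paragraph{Tame classes.}
A \emph{transduction} copies a graph a bounded number of times, colours the vertices, defines new edges by a fixed first-order formula and takes an induced subgraph. A class is \emph{monadically dependent} if no transduction produces all graphs from it. It has \emph{structurally bounded expansion} if it is obtained by a transduction from a class of bounded expansion (a \emph{BE class}).

Distinct vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ form a \emph{half-graph} if $a_ib_j$ is an edge exactly when $i\le j$, and a \emph{co-matching} if $a_ib_j$ is an edge exactly when $i\ne j$. A class is \emph{semi-ladder-free} if both patterns have bounded order in it. We call a class \emph{tame} if it is monadically dependent and semi-ladder-free. Nowhere dense classes, their fixed powers and map graphs are tame, see~\cite{FPST,MS}. Powers of BE classes and map graphs also have structurally bounded expansion.

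\paragraph{A selection of problems.}
Fix $r\ge1$ and let $N^r[v]$ be the set of vertices at distance at most $r$ from $v$. Our main problem depends on a nonempty set $S\subseteq\N$ with $0\notin S$. (If $0\in S$, the empty set is a solution.)

\problem{$(r,S)$-Domination}{A graph $G$ and an integer $k$.}{Is there a set $D$ of at most $k$ vertices with $|N^r[v]\cap D|\in S$ for every vertex $v$?}

\noindent
An \emph{interval} is a set $[\lambda,\mu]$ with $1\le\lambda\le\mu\le\infty$. The intervals $[1,\infty]$, $[c,\infty]$ and $[1,1]$ give \textsc{$r$-Dominating Set}, \textsc{$(r,c)$-Dominating Set} and \textsc{$r$-Perfect Code}. We also treat the remaining three problems of~\cite{ER}.
\begin{itemize}
\item \textsc{$(r,\mu)$-Scattered Set}, for an integer $\mu\ge1$, asks for a set $D$ of at least $k$ vertices with $|N^r[v]\cap D|\le\mu$ for all $v$.
\item \textsc{Total $r$-Domination} asks for a set of at most $k$ vertices that meets $N^r[v]\setminus\{v\}$ for all $v$.
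\item \textsc{$r$-Roman Domination} asks for sets $D_1,D_2$ with $|D_1|+2|D_2|\le k$ such that $D_2$ meets $N^r[v]$ for all $v\notin D_1$.
\end{itemize}

\paragraph{Kernelization in graph classes.}
A \emph{bikernel} is a polynomial-time algorithm that outputs an equivalent instance, possibly of another problem, whose size is bounded in terms of $k$. Ours output \emph{annotated} instances $(G,L,U,k)$, in which the solution must lie in $U$, lower bounds apply only to the vertices of $L$, and upper bounds apply to all vertices. A \emph{kernel} outputs an instance of the original problem. As in~\cite{ER}, its output may belong to a different class.

\paragraph{Our results.}
\begin{theorem}\label{thm:upper}
Let $\G$ be a tame class, $r\ge1$ and $\eps>0$. On $\G$, each of the problems \textsc{$(r,S)$-Domination} for an interval $S$, \textsc{$(r,\mu)$-Scattered Set}, \textsc{Total $r$-Domination} and \textsc{$r$-Roman Domination} admits
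\begin{enumerate}
\item[(a)] a bikernel whose output is an annotated induced subgraph with $O(k^{1+\eps})$ vertices, and
\item[(b)] a kernel whose output has $O(k^{1+\eps})$ vertices and bounded maximum degree.
\end{enumerate}
If $\G$ also has structurally bounded expansion, both bounds improve to $O(k)$.
\end{theorem}

\noindent
For BE classes, part (a) corresponds to the main result of~\cite{ER}. For dense tame classes, the best previous bounds we know of are the polynomial kernels of Dreier, M\"ahlmann, Mouawad, Siebertz and Vigny~\cite{DMMSV} for \textsc{Dominating Set} and \textsc{Independent Set}. Our algorithm needs neither a root of a graph power nor a planar witness of a map graph. For distance-$r$ domination and distance-$2r$ independence, this answers a question about map graphs from~\cite{AKK}.

The restriction to intervals is exactly right, and co-matchings must be excluded.

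\begin{theorem}\label{thm:gap}
Let $r\ge1$ and let $S$ be a nonempty set of positive integers that is not an interval. There is a BE class on which \textsc{$(r,S)$-Domination} has no polynomial bikernel, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{theorem}

\begin{theorem}\label{thm:comatching}
There is a class of structurally bounded expansion on which \textsc{Dominating Set} has no polynomial bikernel, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{theorem}

\noindent
The case $S=\N\setminus\{0,2\}$ of Theorem~\ref{thm:gap} is the question of~\cite{ER}. Theorem~\ref{thm:comatching} complements the lower bound for bounded twin-width in~\cite{twinwidth}. Monadic dependence cannot simply be dropped either, since on degenerate graphs the exponent has to grow with the degeneracy~\cite{CGH}.

Section~\ref{sec:partition} represents the relation ``distance at most $r$'' by bicliques that overlap sparsely. It adapts the sparsification procedure of Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP}; see also~\cite{horizons,MS}. Section~\ref{sec:lily} gives a version of the water lilies of~\cite{ER} whose roots are bicliques. It loses only polynomial factors, which is what permits almost linear bounds. Sections~\ref{sec:bikernels} and~\ref{sec:kernels} prove Theorem~\ref{thm:upper}, following the scheme of~\cite{Drange,ER}: approximate, remove irrelevant constraints and candidates, then restore short paths. Section~\ref{sec:lower} contains the lower bounds.

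\section{Notation and previous results}

We fix $r$ and a tame class $\G$, which we may assume to be closed under induced subgraphs. We assume $k\ge1$. A quantity associated with an $n$-vertex graph $G\in\G$ is \emph{small} if it is $O(n^\eps)$ for every $\eps>0$, and is $O(1)$ in case $\G$ has structurally bounded expansion. Sums, products and fixed powers of small quantities are small.

A vertex $u$ \emph{sees} $v$ if $u\in N^r[v]$. In particular, it sees itself. The \emph{trace} of $v$ on a set $A$ is $N^r[v]\cap A$. For a formula $\varphi(x,y)$, the \emph{$\varphi$-trace} of $v$ on $A$ is $\{a\in A:\varphi(a,v)\}$. A tuple of vertices \emph{blocks} $v$ if some vertex sees both $v$ and all entries of the tuple.

\subsection{Traces and semi-ladders}

Tame classes are \emph{monadically stable}~\cite{NOPRS}: no formula defines arbitrarily long linear orders on tuples, even after colouring the vertices.

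\begin{theorem}[\cite{DEMMPT,PST}]\label{thm:traces}
For every first-order formula $\varphi(x,y)$, possibly using unary predicates, there is a small $\nu$ with the following property. For every $G\in\G$, every interpretation of the predicates and every nonempty $A\subseteq V(G)$, there are at most $\nu|A|$ distinct $\varphi$-traces on $A$.
\end{theorem}

\noindent
This is the almost linear neighbourhood complexity of monadically stable classes~\cite{DEMMPT}, or the linear one of classes of structurally bounded expansion~\cite{PST}. It is applied to the bipartite graph that $\varphi$ defines on two copies of $V(G)$. Both kinds of classes are closed under transductions. We use finitely many formulas and one $\nu$ for all of them.

\begin{theorem}[M\"ahlmann and Siebertz~\cite{MS}]\label{thm:ms}
Put a loop on every vertex of every graph in $\G$. For every existential positive formula $\varphi(\bar x,\bar y)$ there is a bound on the length of sequences of tuples $\bar c_1,\bar c_2,\dots$ in these graphs such that $\varphi(\bar c_i,\bar c_j)$ holds exactly when $i\ne j$.
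\end{theorem}

\noindent
A \emph{semi-ladder} of order $\ell$ in a relation consists of $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ such that $a_i$ is related to $b_j$ for all $j<i$ but not to $b_i$. By reversing the indices, we may equally require this for all $j>i$.

\begin{corollary}\label{cor:ladder}
For every $\mu\in\N$ there is a constant $d$ such that, in graphs from $\G$, neither seeing nor blocking by $\mu$-tuples has a semi-ladder of order $d$.
\end{corollary}
\begin{proof}
With loops, both relations are existential positive. By Ramsey's theorem, a long semi-ladder has a long subsequence on which $a_i$ is related to $b_j$ either for all $j>i$ or for no $j>i$. For the tuples $\bar c_i=(a_i,b_i)$, the first case contradicts Theorem~\ref{thm:ms} and the second contradicts monadic stability.
\end{proof}

\subsection{Weak reachability}

Given a linear order on the vertices of a graph, $\WR_\ell[v]$ is the set of vertices $u$ for which some path of length at most $\ell$ from $v$ to $u$ has $u$ as its smallest vertex. For a set $X$, we write $\WR_\ell[X]$ for the union over $v\in X$. A class is BE if and only if, for every $\ell$, its graphs have orders in which these sets have bounded size~\cite{Zhu}.

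\begin{theorem}[\cite{Dvorak,GKRSS}]\label{thm:wcol}
For every $\ell$ there is a polynomial-time algorithm that orders any graph $\Gamma$ so that all sets $\WR_\ell[v]$ have size $\delta^{O(1)}$, with an exponent depending only on $\ell$. Here $\delta\ge2$ is any upper bound on $|E(J)|/|V(J)|$ over the graphs $J$ such that $\Gamma$ contains a subdivision of $J$ with paths of length at most $2\ell$.
\end{theorem}

\section{Sparse biclique partitions}\label{sec:partition}

\begin{definition}
A \emph{biclique partition} of $G$ is a family of pairs $(A_t,B_t)$ of nonempty vertex sets such that the products $A_t\times B_t$ partition the set $\{(u,v):u\text{ sees }v\}$. The indices $t$ are called \emph{tags}, and $t$ \emph{joins} $u$ to $v$ if $u\in A_t$ and $v\in B_t$. Put $V_t=A_t\cup B_t$ and $T(v)=\{t:v\in V_t\}$. The \emph{overlap graph} $\Gamma$ has the tags as its vertices, with distinct $s,t$ adjacent if $V_s\cap V_t\ne\emptyset$.
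\end{definition}

\begin{theorem}\label{thm:partition}
For every $\ell\ge1$, given $G\in\G$, one can compute in polynomial time a biclique partition and an order of its overlap graph such that $w:=\max_t|\WR_\ell[t]|$ is small.
\end{theorem}

\noindent
Since $T(v)$ is a clique of $\Gamma$, we then have $|T(v)|\le w$ for all $v$.

The next lemma and its elimination algorithm are due to Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP}. We include an elementary analysis for the semi-ladder-free case, which gives the constant and the subpolynomial bound at once.

\begin{lemma}\label{lem:leaders}
There is a small $\kappa\ge1$ such that the following holds. Let $X,Y\subseteq V(G)$, where every vertex of $Y$ is seen from $X$. In polynomial time one can partition $Y$ so that each part is entirely seen by some vertex of $X$, its \emph{leader}, and each $x\in X$ sees vertices in at most $\kappa$ parts.
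\end{lemma}
\begin{proof}
Start with $X'=X$, and call vertices of $Y$ \emph{twins} if they have the same trace on the current set $X'$. While $|X'|\ge2$, choose distinct $x,x'\in X'$ that minimise the number $\theta$ of twin classes seen by $x$ but not by $x'$. Delete $x$ from $X'$ and call $x'$ its \emph{successor}. At the end, delete the last vertex. The leader of $y\in Y$ is the vertex deleted last among those that see $y$. Note that a twin class seen from the current $X'$ ends up inside one part.

We first show that always $\theta\le\theta_0:=2\nu^2d\ln(2d)$. We may assume that $p:=\ln(2d)/\theta<1$. Fix one representative of each of the at most $\nu|X'|$ twin classes. In each of $d$ rounds, sample every representative independently with probability $p$. A \emph{rival} of $x\in X'$ is another vertex of $X'$ that sees every sampled vertex seen by $x$.

If $x$ has a rival before round $j$, fix one and call it $x_j$. With probability at least $1-(1-p)^\theta\ge1-1/(2d)$, round $j$ samples a vertex $y_j$ seen by $x$ but not by $x_j$. If this happened in all $d$ rounds, the $x_j$ and $y_j$ would form a semi-ladder. So with probability at least $1/2$, the vertex $x$ ends with no rival. The vertices without rivals have distinct nonempty traces on the sample, whose expected size is at most $dp\nu|X'|$. Theorem~\ref{thm:traces} gives $|X'|/2\le\nu^2dp|X'|$, that is, $\theta\le\theta_0$.

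Now let $x_0\in X$, let $x_1,\dots,x_s$ be its iterated successors, and put $I_i=Y\cap N^r[x_0]\cap\dots\cap N^r[x_i]$. The chain $I_0\supseteq\dots\supseteq I_s$ has fewer than $d$ strict inclusions, as these yield a semi-ladder. Each difference $I_{i-1}\setminus I_i$ is covered by at most $\theta_0$ twin classes seen by $x_{i-1}$ at the time of its deletion, so it meets at most $\theta_0$ parts. Finally, $I_s$ lies in the part led by $x_s$. Hence $\kappa=d\theta_0+1$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
\emph{The construction.} A vertex \emph{splits} a set if it sees some but not all of it. We build a rooted tree whose nodes carry sets $B_t$, starting with $V(G)$ at the root. At a node $t$, apply Lemma~\ref{lem:leaders} to the set $X$ of vertices that split $B_t$ and the set $Y$ of vertices of $B_t$ seen from $X$. The parts become the sets $B_s$ of the children $s$ of $t$. Let $x_s$ be the leader of $B_s$, and let $A_s$ consist of the vertices that see all of $B_s$ but not all of $B_t$. At the root, $A_t$ consists of the vertices that see all of $V(G)$. The tags are the nodes, where we omit the root if its set $A_t$ is empty.

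Let $x$ see $y$. The nodes $t$ with $y\in B_t$ form a path from the root, and $x$ does not split the last set on this path. The first node whose set is entirely seen by $x$ is the unique tag joining $x$ to $y$. Thus we have a biclique partition.

Along a path $t_0,\dots,t_j$ from the root, choose $y_i\in B_{t_{i-1}}$ not seen by $x_{t_i}$. Then $x_{t_h}$ sees $y_i$ for $h<i$, so $j<d$. Each level consists of disjoint sets, so the construction takes polynomial time.

Call $x$ \emph{active} at a non-root node $s$ if it sees a vertex of $B_s$ and splits the set of the parent of $s$. This is the case whenever $x$ splits $B_s$ or lies in $A_s$. By induction, $x$ is active at no more than $\kappa^j$ nodes of depth $j$. Hence $|T(x)|\le\Delta:=d+d\kappa^d$.

By Theorem~\ref{thm:wcol}, it remains to bound the density of short subdivisions in $\Gamma$. Below, \emph{definable} means defined, for suitable unary predicates, by a formula from a finite list that depends only on $r,d,\ell$.

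\smallskip\noindent\emph{Definability.}
On each level, draw an arc from $t$ to $s\ne t$ if $x_t$ is active at $s$. Out-degrees are at most $\kappa^d$, so this digraph has a proper colouring with $2\kappa^d+1$ colours. The \emph{shade} of a node is the sequence of colours on the path to it from the root. The number of shades is small.

For a shade $\gamma$, let $\beta_\gamma(y,y')$ mean that $y,y'\in B_t$ for some $t$ of shade $\gamma$. We show by induction on the depth that $\beta_\gamma$ is definable. This is trivial for the root. Otherwise let $\gamma'$ be the shade of the parents. Mark the leaders of the nodes of shade $\gamma$, and separately mark the vertices in their sets $B_s$. A marked leader $x$ \emph{owns} a marked vertex $y$ if it sees $y$ and misses some $y'$ with $\beta_{\gamma'}(y,y')$. If $x_t$ owns $y\in B_s$, then $x_t$ is active at $s$, so $s=t$ by the colouring. Conversely, $x_t$ owns all of $B_t$. So $\beta_\gamma(y,y')$ holds exactly when $y$ and $y'$ have a common owner.

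Fix a representative $y_t\in B_t$ of each tag. Distinct tags of one shade have distinct representatives. From $\beta_\gamma$ and $\beta_{\gamma'}$ we can define $B_t$ and $A_t$ in terms of $y_t$. So for each shade, the relation ``$v\in V_t$'' between $v$ and $y_t$ is definable.

\smallskip\noindent\emph{Degeneracy.}
Take a set $T'$ of tags and two shades. Map each vertex $v$ to the representatives of those tags in $T(v)\cap T'$ that have one of the two shades. These images are $\varphi$-traces on a set of size at most $|T'|$, so there are at most $\nu|T'|$ of them. Each has at most $\Delta$ elements, and each element represents at most two tags of these shades. Hence $\Gamma[T']$ has at most $4\Delta^2\nu|T'|$ edges between the two shades. Summing over pairs of shades shows that $\Gamma$ has small degeneracy.

We can therefore refine the shades into a small number of \emph{classes} that are independent in $\Gamma$. Within a class $\gamma$ the sets $V_t$ are disjoint. The relation $u\approx_\gamma v$, meaning that $u$ and $v$ lie in the same such set, is definable.

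\smallskip\noindent\emph{Subdivisions.}
Suppose that $\Gamma$ contains a subdivision of $J$ with paths of length at most $2\ell$. Orient the paths, and keep those with the most frequent sequence of classes $\gamma_0,\dots,\gamma_j$. This reduces their number by only a small factor. For each kept path $t_0\dots t_j$, choose $v_i\in V_{t_{i-1}}\cap V_{t_i}$ for $1\le i\le j$. Let $W_i$ be the set of all vertices chosen as $v_i$.

A vertex of $W_i$ determines an edge of $\Gamma$, and hence its path. If $u\in W_i$, $u'\in W_{i+1}$ and $u\approx_{\gamma_i}u'$, then their paths share an internal tag and so coincide. Thus a formula can follow a path from $v_1$ to $v_j$, and then recover $y_{t_0}$ and $y_{t_j}$ using $\approx_{\gamma_0}$ and $\approx_{\gamma_j}$. In other words, $\{y_{t_0},y_{t_j}\}$ is the $\varphi$-trace of $v_1$ on the representatives of the branch tags. At most two kept paths give the same trace. So there are at most $2\nu|V(J)|$ kept paths, and $|E(J)|/|V(J)|$ is small.
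\end{proof}

\noindent
The shortest path closure of~\cite{Drange,Eickmeyer} now extends to tame classes.

\begin{lemma}\label{lem:closure}
Given $G\in\G$ and $W\subseteq V(G)$, one can compute in polynomial time a set $W'\supseteq W$, larger by only a small factor, such that vertices of $W$ see each other in $G[W']$ if and only if they do so in $G$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:partition} with distance $1$ in place of $r$, and with $\ell=r$. For each $u\in W$ and $t\in\WR_r[T(u)]$, add a shortest path from $u$ to $A_t$ and one from $u$ to $B_t$, each provided that its length is at most $r$. This adds at most $2rw^2|W|$ vertices.

Consider a path of length $1\le j\le r$ from $u\in W$ to $v\in W$, and let $t_1,\dots,t_j$ be the tags joining its consecutive vertices. The smallest of them, $t_i$, lies in both $\WR_r[T(u)]$ and $\WR_r[T(v)]$. So we have added a path of length at most $i-1$ from $u$ to $A_{t_i}$, and one of length at most $j-i$ from $v$ to $B_{t_i}$. Their ends are equal or adjacent.
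\end{proof}

\section{Water lilies}\label{sec:lily}

From now on we use Theorem~\ref{thm:partition} with $\ell=5$. In a \emph{walk} in $\Gamma$, consecutive tags are equal or adjacent. Condition (W3) below is needed only for problems with a finite upper bound $\mu$, and is omitted otherwise.

\begin{definition}
Let $T_0$ be a set of tags and $m\ge2$. A \emph{water lily} over $T_0$ of \emph{ratio} $m$ is a pair $(R,C)$, where $R$ is a set of at most $w$ tags, the \emph{roots}, and $C$ is a set of at least $m$ vertices, the \emph{centres}, such that:
\begin{enumerate}
\item[(W1)] every walk on at most three tags that starts in $T(a)$ for a centre $a$ and ends in $T_0$ contains a root;
\item[(W2)] every vertex sees either all centres or fewer than $|C|/m$ of them;
\item[(W3)] every $\mu$-tuple blocks either all centres or fewer than $|C|/m$ of them.
\end{enumerate}
We write $K$ for the set of vertices that see all centres. A centre $a$ is \emph{clean} if $B_t\subseteq K$ for every root $t$ with $a\in A_t$.
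\end{definition}

\noindent
At most $w|C|/m$ centres are not clean. Indeed, if $B_t$ contains a vertex outside $K$, then that vertex sees all of $A_t$, so $|A_t\cap C|<|C|/m$.

\begin{lemma}\label{lem:lily}
Given $T_0$, $m$ and a set $Z$ of at least $(w|T_0|+1)m^{2d}$ vertices, one can find in polynomial time a water lily over $T_0$ of ratio $m$ with $C\subseteq Z$.
\end{lemma}
\begin{proof}
For $v\in Z$ let $\Sigma_v=\WR_2[T(v)]\cap\WR_2[T_0]$. This set contains the smallest tag of each walk on at most three tags from $T(v)$ to $T_0$. If $u$ is the largest tag of $\Sigma_v$, then $\Sigma_v\subseteq\WR_5[u]$: walk back from $u$ to $T(v)$, take at most one step inside this clique, and walk on to the required tag.

Group the vertices of $Z$ according to $u$, with one extra group for those with $\Sigma_v=\emptyset$. There are at most $w|T_0|+1$ groups, so some group $C$ has at least $m^{2d}$ members. It satisfies (W1) with $R=\WR_5[u]$, or with $R=\emptyset$ if it is the extra group.

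While a vertex violates (W2) or a tuple violates (W3), replace $C$ by the set of centres that it sees or blocks. Each step keeps at least a $1/m$ fraction and discards at least one centre. The steps of either kind, with one discarded centre each, form a semi-ladder. So there are at most $2d-2$ steps, and at least $m$ centres remain.
\end{proof}

\section{Bikernels into annotated problems}\label{sec:bikernels}

We describe one round of reduction, after which the number of vertices is at most $k$ times a small factor. That factor depends on the current number of vertices, so we then repeat the round.

\subsection{Problems without upper bounds}

Here we treat \textsc{$(r,[\lambda,\infty])$-Domination} and the total and Roman problems. For the last two we put $\lambda=1$. For the total problem we maintain $U\subseteq L$.

\begin{lemma}\label{lem:cover}
Given an annotated instance $(G,L,U,k)$ of one of these problems with $G\in\G$, one can in polynomial time either solve it or compute an equivalent annotated instance on an induced subgraph whose order is at most $k$ times a small factor.
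\end{lemma}
\begin{proof}
We may assume $L\ne\emptyset$. For $y\in L$, let $U_y=U\setminus\{y\}$ in the total problem and $U_y=U$ otherwise. A yes-instance has a set $D^*$ of at most $k$ vertices such that each $y\in L$ sees at least $\lambda$ vertices of $D^*\cap U_y$. In the Roman problem this is $D_1\cup D_2$.

\smallskip\noindent\emph{Approximation.}
We find a set $T_0$ of at most $\lambda w^2k$ tags such that, for each $y\in L$, the set
\[
Z_y:=U_y\cap\bigcup\{B_t:t\in T_0,\ y\in A_t\}
\]
has at least $\lambda$ elements. Start with $T_0=\emptyset$. Call $y$ \emph{deficient} if $|Z_y|<\lambda$. A tag $t$ is \emph{useful} for such a $y$ if $y\in A_t$ and $B_t\cap U_y\not\subseteq Z_y$. In a yes-instance, each deficient vertex is joined to a vertex of $D^*$ by a useful tag. So we reject if some deficient vertex has no useful tag.

Otherwise, take a maximal family of deficient vertices whose sets of useful tags are pairwise disjoint. Each vertex of $D^*$ has at most $w$ tags, so we may reject if the family has more than $wk$ members. If not, add the useful tags of all members to $T_0$. By maximality, $Z_y$ grows for every deficient $y$. Hence $\lambda$ repetitions suffice. In particular, the instance has a solution of some size.

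\smallskip\noindent\emph{Constraints.}
For $Y\subseteq L$, a \emph{$Y$-solution} is a solution inside $U$, of any cost, with the constraints imposed only on $Y$. For the total problem we modify this definition: every vertex of $Y$ must see a vertex of $D$, and every vertex of $D$ must see \emph{another} vertex of $D$.\footnote{Some such change is necessary for $r\ge2$. In a star, a single leaf totally $r$-dominates all other vertices. Hence the constraint core claimed for this problem in the arXiv version of~\cite{ER} need not exist.} As $U\subseteq L$ in that case, the $L$-solutions are always the solutions of the annotated instance.

\begin{claim}
Let $(R,C)$ be a water lily over $T_0$ of ratio $m=(\lambda+6)w$ with $C\subseteq Y$, and let $a\in C$. Then every minimum $(Y\setminus\{a\})$-solution is a $Y$-solution.
\end{claim}

\noindent
To prove the claim, put $P=\bigcup\{B_t:t\notin R,\ A_t\cap C\ne\emptyset\}$. Form $Q$ by taking $\lambda+1$ vertices of $B_t\cap U$ for each root $t$, or all of them if there are fewer. Then $|Q|\le(\lambda+1)w$, and:
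\begin{equation}\label{eq:exchange}
\text{if $y\in L$ sees some $x\in(P\cap U)\setminus Q$, then $y$ sees at least $\lambda$ vertices of $Q\cap U_y$.}
\end{equation}
Indeed, let $t_1\notin R$ join a centre to $x$, and let $t_2$ join $y$ to $x$. If $t_2$ is a root, then $Q$ contains $\lambda+1$ vertices of $B_{t_2}$, because $x\notin Q$. Otherwise, (W1) applied to $t_1t_2t_3$ shows that every $t_3\in T_0$ with $y\in A_{t_3}$ is a root. Then $Q$ contains $\lambda+1$ vertices of one such set $B_{t_3}$, or it contains $Z_y$. This proves~\eqref{eq:exchange}.

Let $D$ be a minimum $(Y\setminus\{a\})$-solution, leaving the Roman problem aside for now. If $|D\cap K|\ge\lambda$, the constraint of $a$ holds. Otherwise every clean centre other than $a$ sees a vertex of $D\setminus K$, and by cleanness this vertex lies in $P$. There are at least $(m-w-1)|C|/m$ such centres, so (W2) gives
\[
|D\cap P|\ge m-w-1=(\lambda+5)w-1.
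\]
For \textsc{$(r,[\lambda,\infty])$-Domination}, \eqref{eq:exchange} shows that $(D\setminus P)\cup Q$ is a smaller $(Y\setminus\{a\})$-solution, a contradiction. For the total problem, we also add a vertex of $Z_q$ for each $q\in Q$. Each vertex of $D\setminus P$ lies in $L$, so it keeps its partner or gets a new one by~\eqref{eq:exchange}. We have added at most $4w<6w-1$ vertices, again a contradiction.

For the Roman problem, $D_2\cap K=\emptyset$ gives $|D_1\cap C|+|D_2\cap P|\ge6w-1$ in the same way. Every centre is joined to a vertex of $U$ by a tag of $T_0$. That tag is a root by (W1), so $Q$ dominates $C$. Hence $(D_1\setminus C,(D_2\setminus P)\cup Q)$ is a $(Y\setminus\{a\})$-solution. It is cheaper, because $Q$ costs at most $4w$. The claim follows.

Starting from $Y=L$, we remove centres for as long as Lemma~\ref{lem:lily} applies. At the end $|Y|/k$ is small, and by induction every minimum $Y$-solution is an $L$-solution.

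\smallskip\noindent\emph{Candidates.}
We find $U'\subseteq U$ that contains a minimum $Y$-solution and has $|U'|/|Y|$ small. Except in the total problem, keep $U\cap Y$ and, for each trace on $Y$, keep $\lambda$ vertices of $U$ with that trace (all of them if there are fewer). Vertices with equal traces are interchangeable as dominators, and more than $\lambda$ of them are never needed. Theorem~\ref{thm:traces} bounds $|U'|$.

For the total problem, put $X=U\setminus Y$ and choose three subsets of $X$. Let $X_1$ contain one vertex for each trace on $Y$ that occurs in $X$. Let $\varphi(q,x)$ say that either $q\in Y$ and $x$ sees $q$, or $q\in X_1$ and $x$ sees a vertex of $X\setminus\{x\}$ with the same trace on $Y$ as $q$. Let $X_2$ contain one vertex for each $\varphi$-trace on $Y\cup X_1$ that occurs in $X$. Let $X_3$ contain two vertices for each trace on $Y\cup X_2$ that occurs in $X$, or one if there is only one. Put $U'=(U\cap Y)\cup X_2\cup X_3$. Three applications of Theorem~\ref{thm:traces} bound its size.

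A $Y$-solution can be partitioned into stars, each consisting of a vertex $x$ and at least one leaf seen by $x$. Consider one star. If $x\in Y$, let $x^*=x$. Otherwise let $x^*\in X_2$ have the same $\varphi$-trace as $x$. Leaves in $Y$ are kept; they see $x^*$ and differ from it. For a leaf $z\in X$, the vertex $x^*$ sees some $z'\in X\setminus\{x^*\}$ with the same trace on $Y$ as $z$. Replace $z$ by a vertex of $X_3\setminus\{x^*\}$ with the same trace on $Y\cup X_2$ as $z'$. This vertex sees $x^*$. The union of the new stars is a $Y$-solution inside $U'$ that is no larger than the old one.

\smallskip\noindent\emph{Output.}
Let $G'$ be induced by the closure of $Y\cup U'$ from Lemma~\ref{lem:closure}. We output $(G',Y,U',k)$, or $(G',Y\cup U',U',k)$ for the total problem. Every solution of the output is a $Y$-solution. Conversely, a minimum $Y$-solution inside $U'$ is an $L$-solution, so it solves the output. Hence the optimum is unchanged.
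\end{proof}

\subsection{Problems with upper bounds}

Now let $\mu<\infty$. We treat \textsc{$(r,[\lambda,\mu])$-Domination} together with \textsc{$(r,\mu)$-Scattered Set}, for which $L=\emptyset$. A \emph{solution} is a subset of $U$, of any size, that satisfies the constraints. Two vertices \emph{clash} if some vertex sees both.

\begin{lemma}\label{lem:bounded}
Given an annotated instance $(G,L,U,k)$ with $G\in\G$, one can in polynomial time either find $k+1$ vertices of $U$ no two of which clash, or compute an equivalent instance $(G',L',U',k)$ on an induced subgraph whose order is at most $k$ times a small factor. In the second case $U'\subseteq U$, and vertices of $U'$ clash in $G'$ if and only if they clash in $G$.
\end{lemma}
\begin{proof}
\emph{Approximation.}
Choose a maximal $I\subseteq U$ such that the sets $\{t:x\in B_t\}$ for $x\in I$ are pairwise disjoint, and let $T_0$ be their union. Then every vertex of $U$ lies in $B_t$ for some $t\in T_0$.

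If distinct $x,x'\in I$ are both seen by $y$, then the tags joining $y$ to $x$ and to $x'$ are adjacent in $\Gamma$. One of them is thus weakly $1$-reachable from the other. It follows that the clash graph on $I$ has an orientation with out-degrees at most $w^2$. We can therefore find an independent set in it of size at least $|I|/(2w^2+1)$. If this set has more than $k$ vertices, we are done. Otherwise $|T_0|\le w(2w^2+1)k$.

We use water lilies of ratio $m=(\mu w)^\mu+(\mu+1)w+2$. If $D$ satisfies the upper bounds, then $|D\cap B_t|\le\mu$ for every tag $t$, because $A_t\ne\emptyset$. So $D_R:=D\cap\bigcup_{t\in R}B_t$ has at most $\mu w$ vertices.

\smallskip\noindent\emph{Constraints.}
Let $(R,C)$ be a water lily over $T_0$ with $C\subseteq L$, let $a\in C$, and let $D$ be a solution for $L\setminus\{a\}$. Every $x\in D$ seen by a centre lies in $D_R$. This follows by applying (W1) to the tag joining the centre to $x$, followed by a tag $t\in T_0$ with $x\in B_t$.

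If $|D\cap K|<\lambda$, then every centre other than $a$ sees a vertex of $D_R\setminus K$. By (W2), we get $|C|-1\le\mu w|C|/m\le|C|-2$, which is absurd. So $D$ satisfies the constraint of $a$, and removing $a$ from $L$ does not change the set of solutions. We repeat this for as long as Lemma~\ref{lem:lily} applies. The resulting set $L'$ has $|L'|/k$ small.

\smallskip\noindent\emph{Candidates.}
Put $T_1=T_0\cup\{t:B_t\cap L'\ne\emptyset\}$, so that $|T_1|/k$ is small. Let $(R,C)$ be a water lily over $T_1$ with $C\subseteq U$, and let $a$ be a clean centre. We show that every solution $D$ containing $a$ can be changed into one of the same size that avoids $a$.

No tuple of $\mu$ distinct vertices of $D_R\setminus\{a\}$ blocks $a$, since $D$ respects the upper bounds. By (W3), these tuples together block at most $(\mu w)^\mu|C|/m$ centres. At most $w|C|/m$ centres are not clean. By (W1), the centres that lie in $D$ belong to $D_R$, so there are at most $\mu w\le\mu w|C|/m$ of them. By the choice of $m$, there is a clean centre $a'\notin D$ blocked by none of these tuples. Put $D'=(D\setminus\{a\})\cup\{a'\}$.

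A tag joining a centre to a vertex of $L'$ lies in $T_1$, so it is a root. Hence the clean centres $a$ and $a'$ both have trace $K\cap L'$ on $L'$, and $D'$ satisfies the lower bounds.

Suppose that $y$ sees more than $\mu$ vertices of $D'$. Then $y$ sees $a'$, does not see $a$, and sees $\mu$ vertices of $D\setminus\{a\}$. As $y\notin K$ and $a'$ is clean, the tag $t_1$ joining $a'$ to $y$ is not a root. For each $x\in D$ seen by $y$, let $t_2$ join $y$ to $x$, and choose $t_3\in T_0$ with $x\in B_{t_3}$. By (W1), one of $t_2,t_3$ is a root, so $x\in D_R$. Thus $\mu$ distinct vertices of $D_R\setminus\{a\}$ block $a'$, a contradiction.

So we may remove $a$ from $U$. Repeating this leaves a set $U'$ with $|U'|/k$ small.

\smallskip\noindent\emph{Output.}
Let $M$ contain one vertex of $G$ for each trace on $U'$. Let $G'$ be induced by the closure of $L'\cup U'\cup M$ from Lemma~\ref{lem:closure}. The traces on $U'$ of the vertices in $L'\cup M$ are the same in $G'$ as in $G$, and all other traces can only shrink. Hence both the solutions and the clashes inside $U'$ are preserved.
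\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Start with $L=U=V(G)$, or with $L=\emptyset$ for scattered sets. Apply Lemma~\ref{lem:cover} or Lemma~\ref{lem:bounded} repeatedly, until the number of vertices stops decreasing.

If some round finds $k+1$ vertices without clashes, then their $r$-balls in the input graph are disjoint. The input is then a no-instance of the domination problem, or a yes-instance of the scattered set problem.

Otherwise, the final number $n$ of vertices satisfies $n=O(n^\eta k)$ for every $\eta>0$. This gives $n=O(k^{1+\eps})$. If $\G$ has structurally bounded expansion, then $n=O(k)$.
\end{proof}

\section{From bikernels to kernels}\label{sec:kernels}

We use the following gadgets here and in Section~\ref{sec:lower}. A \emph{leg} of a clique is a new path on $r$ vertices whose first vertex is adjacent to the whole clique. Its last vertex sees exactly the leg and the clique. A \emph{source} is a clique on $\lambda$ vertices with three legs, and one vertex of this clique is its \emph{port}. A \emph{probe} on a set $X$ is a new vertex connected to each vertex of $X$ by a new path of length $r$. It sees exactly the vertices of these paths.

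\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Take the bikernel from part (a), with $n$ vertices, and compute a biclique partition of it. For every set $D$ we have
\[
|N^r[y]\cap D|=\sum_{t:\,y\in A_t}|B_t\cap D|,\qquad\text{and}\qquad\sum_t(|A_t|+|B_t|)\le2wn.
\]
To check the constraints, it suffices to compute these counts up to a constant threshold. Comparing the size or cost of a solution with $k$ takes $O(n)$ Boolean gates. So the instance is equivalent to the satisfiability of a circuit with $O(wn)$ gates, each of fan-in and fan-out at most two. It remains to encode this circuit with linear overhead.

An \emph{option} of a gate is an assignment to its incident wires that is consistent with the gate, and that makes the output true if it is the output gate. The circuit is satisfiable if and only if one can choose an option for each gate so that the choices agree on every wire.

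Let $\lambda=\min S$. For each gate, create a clique with three legs, consisting of its options and $\lambda-1$ \emph{fillers}. Put a probe on each filler. For each wire from a gate $g$ to a gate $g'$ and each $b\in\{0,1\}$, put a probe on the options of $g$ that give the wire the value $b$ together with the options of $g'$ that give it $1-b$. Each probe is also connected to the ports of $\lambda-1$ private sources. The graph has $O(wn)$ vertices and bounded degree. Let $N$ be the number of gate and source cliques, and set the budget to $\lambda N$.

Given agreeing options, choose them, all fillers and all source cliques. Every probe sees $\lambda-1$ ports and one further chosen vertex. Every other vertex sees the chosen vertices of exactly one clique. So all vertices see exactly $\lambda$ chosen vertices.

Conversely, let $D$ be a solution within the budget. Each clique together with its first leg contains at least $\lambda$ vertices of $D$, and this exhausts the budget. The second legs then force $D$ to consist of exactly $\lambda$ vertices from each clique. The probes on the fillers put all fillers into $D$, which leaves one option per gate. If two of these disagreed on a wire, one probe of that wire would see only $\lambda-1$ vertices of $D$.

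\smallskip\noindent\emph{Total and Roman domination.}
Use the construction with $\lambda=1$. For the total problem, add for each gate a source whose port is adjacent to the whole gate clique, and use budget $2N$. The legs force one option and one port per gate, and these see each other. The new ports do not see any probe, so the argument above applies.

For the Roman problem, use budget $2N$ in the original graph. A clique with its three legs has cost at least $2$. Equality holds only if its sole solution vertex lies in the clique and belongs to $D_2$. So the argument applies again.

\smallskip\noindent\emph{Scattered sets.}
Use the construction with $\lambda=\mu$. To each of the $N'$ vertices $v$ outside the cliques, attach a path of length $2r-1$ with $\mu$ leaves at its far end. Ask for $\mu(N+N')$ vertices. Agreeing options give the set from above, and adding all the new leaves yields a solution.

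Conversely, $v$ and its attachment lie in one $r$-ball, so they contain at most $\mu$ solution vertices. We may replace these by the leaves. Each clique also contains at most $\mu$ solution vertices, and hence exactly $\mu$. So all ports and at least one option per gate are chosen. Two chosen options that disagree on a wire would make one of its probes see at least $\mu+1$ solution vertices.
\end{proof}

\section{Lower bounds}\label{sec:lower}

An instance of \textsc{Perfect $p$-Set Matching} is a family $\F$ of $p$-element subsets of $[n]$, where $n=pq$. The question is whether $q$ of these sets cover $[n]$. Such a cover is necessarily a partition.

\begin{theorem}[Dell and Marx~\cite{DM}]\label{thm:dm}
For $p\ge3$ and $\eps>0$, \textsc{Perfect $p$-Set Matching} has no polynomial-time compression into any language with $O(n^{p-\eps})$ bits, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
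\end{theorem}

\noindent
It is therefore enough to give a polynomial-time reduction with parameter $O(n^2)$ into a class that does not depend on $p$. A bikernel of size $O(k^c)$ would then contradict Theorem~\ref{thm:dm} for $p>2c$. Both reductions below use a \emph{cell} $(j,e)$ for each $j\in[q]$ and $e\in[n]$. Each cell selects a set of $\F$, and all cells with the same $j$ are forced to select the same set.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\lambda=\min S$. Choose consecutive elements $\alpha<\beta$ of $S$ with $g:=\beta-\alpha\ge2$, and put $h=\beta-\lambda\ge g$. For each cell $(j,e)$ we create:
\begin{itemize}
\item a source called the \emph{hub}, and $\alpha$ further sources;
\item for each $f\in\F$, a clique $X_{j,e,f}=\{x^1_{j,e,f},\dots,x^h_{j,e,f}\}$, completely adjacent to the clique of the hub;
\item for each $s\in[h]$, two \emph{slot probes}, each on $\{x^s_{j,e,f}:f\in\F\}$ and the ports of $\lambda-1$ of the further sources;
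\item if $e<n$, for each $f\in\F$ and each $g$-element subset of $X_{j,e,f}\cup X_{j,e+1,f}$, a \emph{test probe} on this subset and the ports of all $\alpha$ further sources.
\end{itemize}
For each $e\in[n]$ we also create $\lambda-1$ sources and an \emph{element probe} on their ports and on all $x^1_{j,e,f}$ with $j\in[q]$ and $e\in f$. With $N$ sources in total, the budget is $k=\lambda N+hqn=O(n^2)$.

\smallskip\noindent\emph{From a matching to a solution.}
Let $f_1,\dots,f_q$ partition $[n]$. Let $D$ consist of all source cliques and all cliques $X_{j,e,f_j}$, so that $|D|=k$. Slot and element probes see $\lambda$ vertices of $D$. Test probes see $\alpha$ or $\alpha+g=\beta$ of them.

No other vertex sees $D$ through a probe, because probes are at distance at least $r$ from $D$. After deleting the probes, each component contains exactly one source, and all its vertices see the whole clique of that source. If the source is not a hub, they see nothing else of $D$.

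In the component of a hub, each vertex sees all or none of the chosen clique $X_{j,e,f_j}$. The vertices of this clique and of the paths attached to it see all of it. Any other vertex reaches it through the hub, and so is equally far from all its vertices. Thus each vertex sees $\lambda$ or $\lambda+h=\beta$ vertices of $D$, and all counts lie in $S$.

\smallskip\noindent\emph{From a solution to a matching.}
Let $D$ be a solution with $|D|\le k$. Each source clique together with its first leg contains at least $\lambda$ vertices of $D$. For each $(j,e,s)$, the $r$-ball of the first slot probe, without its $\lambda-1$ ports, contains at least one. These sets are pairwise disjoint and their demands sum to $k$. So $D$ lies in their union and meets each demand exactly.

The second legs now force all source cliques into $D$. The ball of the second slot probe meets the union only in ports and in vertices $x^s_{j,e,f}$. Hence $D$ consists of the source cliques and exactly one vertex $x^s_{j,e,f}$ for each $(j,e,s)$.

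No integer strictly between $\alpha$ and $\alpha+g$ lies in $S$. The test probes therefore force every $g$-element subset of $X_{j,e,f}\cup X_{j,e+1,f}$ to be contained in $D$ or disjoint from it. As $g\ge2$, the same holds for the whole union. So for each $j$ there is one set $f_j$ selected in all cells $(j,e)$. The element probes show that $f_1,\dots,f_q$ cover $[n]$.

\smallskip\noindent\emph{Bounded expansion.}
Assign each vertex to the \emph{column} $e$ for which it was created. Adjacent vertices lie in equal or consecutive columns. Define ranks as follows.
\begin{itemize}
\item Rank $0$: the element probes, their sources and the interiors of the paths between them.
\item Rank $2$: the cliques $X_{j,e,f}$, the test probes, and the interiors of all probe paths that end in one of these.
\item Rank $1$: everything else.
\end{itemize}
There are $O(1)$ vertices of rank $0$ for each $e$, of rank $1$ for each $(j,e)$, and of rank $2$ for each $(j,e,f)$. The constants depend only on $r$ and $S$.

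Order the vertices by increasing rank. A path avoiding rank $0$ keeps $j$ fixed, and a path within rank $2$ keeps $(j,f)$ fixed. A path of length at most $\ell$ from $v$ stays within $\ell$ columns of $v$. So $\WR_\ell[v]$ contains $O(\ell)$ vertices of each rank. The graphs constructed for all $p$ thus form a single BE class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comatching}]
Assume $\F\ne\emptyset$. For each cell create a clique $X_{j,e}=\{x_{j,e,f}:f\in\F\}$ and two \emph{guards}, each with neighbourhood exactly $X_{j,e}$. For $e<n$ and $f\in\F$, add a vertex $c_{j,e,f}$ adjacent to $x_{j,e,f}$ and to all $x_{j,e+1,f'}$ with $f'\ne f$. For each $e$, add a vertex $y_e$ adjacent to all $x_{j,e,f}$ with $e\in f$. Put $k=qn$.

If $f_1,\dots,f_q$ cover $[n]$, the vertices $x_{j,e,f_j}$ form a dominating set. Conversely, the guards force a dominating set of size at most $k$ to consist of one vertex from each clique. If it contains $x_{j,e+1,f}$, then it must contain $x_{j,e,f}$ in order to dominate $c_{j,e,f}$. So each $j$ selects a single set, and the vertices $y_e$ force these sets to cover $[n]$.

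To see that these graphs have structurally bounded expansion, delete the edges inside the cliques. Also replace the edges from $c_{j,e,f}$ to $X_{j,e+1}$ by two edges, one to $x_{j,e+1,f}$ and one to a guard of the cell $(j,e+1)$. Give the vertices $y_e$ rank $0$, the guards rank $1$ and all others rank $2$. The argument above shows that the modified graphs form a BE class.

Colour their vertices by role and by the parity of $e$. Two $x$-vertices were adjacent if and only if they now share a guard. A $c$-vertex was adjacent to an $x$-vertex of the opposite parity if and only if they now share a guard and are non-adjacent. Edges between $c$-vertices and guards are discarded, and all other adjacencies are unchanged. This describes a transduction that restores the original graphs.
\end{proof}

\section{Conclusion}

Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, \textsc{$(r,S)$-Domination} has a polynomial kernel on every BE class exactly when $S$ is an interval. In that case the kernel can be made linear, and it remains almost linear on all monadically dependent, semi-ladder-free classes.

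We do not know whether the factor $k^\eps$ is necessary on some nowhere dense class. We have also not classified the $(\sigma,\rho)$-domination problems, in which the permitted counts depend on whether a vertex belongs to the solution. Total domination is the only such case treated here.

\begin{thebibliography}{99}\small

\bibitem{AKK} J.~Ahn, J.~Kim and O.~Kwon. Unified almost linear kernels for generalized covering and packing problems on nowhere dense classes. arXiv:2207.06660.

\bibitem{twinwidth} \'E.~Bonnet, E.~J.~Kim, A.~Reinald, S.~Thomass\'e and R.~Watrigant. Twin-width and polynomial kernels. arXiv:2107.02882.

\bibitem{horizons} S.~Braunfeld, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez and S.~Siebertz. Decomposition horizons and a characterization of stable hereditary classes of graphs. \emph{Eur. J. Comb.}, 2025.

\bibitem{CGH} M.~Cygan, F.~Grandoni and D.~Hermelin. Tight kernel bounds for problems on graphs with small degeneracy. arXiv:1305.4914.

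\bibitem{DM} H.~Dell and D.~Marx. Kernelization of packing problems. \emph{SODA 2012}.

\bibitem{Drange} P.~G.~Drange et al. Kernelization and sparseness: the case of dominating set. \emph{STACS 2016}.

\bibitem{DEMMPT} J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty, Mi.~Pilipczuk and S.~Toru\'nczyk. First-order model checking on monadically stable graph classes. \emph{FOCS 2024}.

\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y and Mi.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906.

\bibitem{DMMSV} J.~Dreier, N.~M\"ahlmann, A.~E.~Mouawad, S.~Siebertz and A.~Vigny. Combinatorial and algorithmic aspects of monadic stability. \emph{ISAAC 2022}.

\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{Eur. J. Comb.}, 34(5):833--840, 2013.

\bibitem{Eickmeyer} K.~Eickmeyer, A.~C.~Giannopoulou, S.~Kreutzer, O.~Kwon, Mi.~Pilipczuk, R.~Rabinovich and S.~Siebertz. Neighborhood complexity and kernelization for nowhere dense classes of graphs. \emph{ICALP 2017}.

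\bibitem{ER} C.~Einarson and F.~Reidl. A general kernelization technique for domination and independence problems in sparse classes. \emph{IPEC 2020}; arXiv:2002.09028.

\bibitem{FPST} G.~Fabia\'nski, Mi.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk. Progressive algorithms for domination and independence. \emph{STACS 2019}.

\bibitem{GKRSS} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz and K.~Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J. Discrete Math.}, 32(4):2467--2481, 2018.

\bibitem{MS} N.~M\"ahlmann and S.~Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890.

\bibitem{NOPRS} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, Mi.~Pilipczuk, R.~Rabinovich and S.~Siebertz. Rankwidth meets stability. \emph{SODA 2021}.

\bibitem{PS} Mi.~Pilipczuk and S.~Siebertz. Kernelization and approximation of distance-$r$ independent sets on nowhere dense graphs. arXiv:1809.05675.

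\bibitem{PST} Mi.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk. On the number of types in sparse graphs. \emph{LICS 2018}.

\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309(18):5562--5568, 2009.

\end{thebibliography}
\end{document}
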